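# Stable domain walls and collapsed snaking in dispersive optical parametric oscillators: a proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that localized structures undergo collapsed snaking in the nonlocal mean-field model of a doubly resonant degenerate optical parametric oscillator. We construct a stable stationary domain wall between the zero and the nonzero continuous wave, bound its Maxwell point, and follow it from the birth of bistability until its tail oscillates. On an interval of detunings past that threshold, the branch of localized states has infinitely many folds, and infinitely many stable states coexist. These properties persist for weak pump dispersion and temporal walk-off.

## I. INTRODUCTION

In a bistable medium, two domain walls (DWs) with oscillatory tails can lock and form a localized structure (LS) [1]. As the LS widens, its branch oscillates with decreasing amplitude about the Maxwell point, where a single DW is at rest. This is called *collapsed snaking*.

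Parra-Rivas, Gelens and Leo [2] found this scenario in dispersive degenerate optical parametric oscillators (DOPOs), for the *type-I* DWs that join the zero state to a nonzero continuous wave (CW). Their evidence is numerical continuation together with a phenomenological interaction law. Related weakly nonlinear and numerical results exist for the parametrically forced Ginzburg–Landau equation [3,4]. Later computations showed that the snaking survives weak walk-off in second-harmonic generation and in singly resonant DOPOs [5,6].

On the mathematical side, Knobloch and Wagenknecht [7] derived snaking in reversible systems *assuming* a nondegenerate heteroclinic cycle. For patterned fronts in other models, such hypotheses have been verified by computer [8]. Stability proofs for cavity solitons typically perturb the nonlinear Schrödinger soliton [9]. To our knowledge, neither the existence nor the stability of an oscillatory type-I DW has been proved. This wall is not explicit, has finite amplitude, and belongs to a non-gradient system.

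In this work we prove both, and deduce the snaking and the stability of the LSs without unverified hypotheses or computer assistance. Two properties make this possible. The stationary equation obeys a maximum principle with respect to a suitable cone. In addition, the eigenvalue problem has a monotone sum of angles, which excludes oscillatory instabilities.

Section II introduces the models. In Sec. III we construct the DW, and in Sec. IV we prove its stability. Sections V and VI give the bifurcation structure without and with walk-off. Sections VII and VIII discuss the scope of the results. The longer derivations are in Appendices A–D.

## II. MEAN-FIELD MODELS

The signal and pump envelopes satisfy [2]

$$
\begin{aligned}
\partial_t\mathcal A&=-(1+i\Delta_1)\mathcal A-i\eta_1\partial_x^2\mathcal A+iB\bar{\mathcal A},\\
\partial_tB&=-(\alpha+i\Delta_2)B-(d\partial_x+i\eta_2\partial_x^2)B+i\mathcal A^2+S .
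\end{aligned}\tag{1}
$$

Here $\alpha$ is the loss ratio, $d$ the walk-off, $\eta_2$ the pump dispersion, and $x\in\mathbb R$. We take $\eta_1=1$ and put $\delta=-\Delta_1>0$, $\beta=-\Delta_2/\alpha$. Slaving the pump and rescaling the signal gives the main model of Ref. [2],

$$
\partial_tA=-(1-i\delta)A-iA''-\bar A\,\mathsf J(A^2)+\rho\bar A,\qquad
\mathsf J=\frac{\alpha(1+\beta^2)}{\alpha+i\Delta_2+d\partial_x+i\eta_2\partial_x^2}.\tag{2}
$$

The stationary states of (1) and (2) correspond exactly. We fix $\kappa=\beta/\delta\ge1$. Phase matching gives $\kappa=2/\alpha$, so all loss ratios $0<\alpha\le2$ are covered, including the value $\alpha=1$ of Ref. [2].

We call a resting or uniformly drifting state *stable* if its $L^2$ spectrum for Eq. (2) lies in a half-plane $\operatorname{Re}\lambda\le-\omega<0$, apart from an algebraically simple eigenvalue $0$. Small $H^2$ perturbations then converge exponentially to a translate of the state [see Appendix C].

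In Secs. III and IV we set $d=\eta_2=0$, so that $\mathsf J=1+i\beta$.

## III. STATIONARY SOLUTIONS

### A. Continuous waves and spatial eigenvalues

The intensity $I$ of a nonzero CW satisfies [2,10]

$$
\rho^2=\rho_t^2+(1+\beta^2)(I-I_t)^2,\qquad I_t=\frac{\beta\delta-1}{1+\beta^2},\qquad \rho_t=\frac{\beta+\delta}{\sqrt{1+\beta^2}}.\tag{3}
$$

For $\delta>\delta_0=\kappa^{-1/2}$, the states $0$, $\pm A^-$ and $\pm A^+$ coexist when $\rho_t<\rho<\rho_a=\sqrt{1+\delta^2}$. We parametrize this interval by $I=|A^+|^2\in(I_t,2I_t)$.

With $A=A^+W$, Eq. (2) becomes

$$
i\partial_tW=W''+G(W),\qquad G=-(\delta+i)W+iP\bar W,\qquad P=1-i\delta+(1+i\beta)I(1-W^2).\tag{4}
$$

Write $W=u+iv$, $g=1+I$, $h=\delta-\beta I$ and $N=1-|W|^2$. The real and imaginary parts of $G$ are

$$
G_1=2gv-IN(\beta u+v),\qquad G_2=-2hv+IN(u-\beta v).\tag{5}
$$

We also define

$$
\vartheta=\tfrac12\arctan\delta,\qquad s=\tan\vartheta,\qquad \zeta=\beta s,\qquad I_b=\frac{\rho_a-1}{2}=\frac{\delta s}{2}=\frac{s^2}{1-s^2}.
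$$

For perturbations written as $e^{-i\vartheta}(p+iq)$, the Jacobian of $G$ is

$$
DG=\begin{pmatrix}-V_1&a\\ b&-V_2\end{pmatrix},\qquad
V_{1,2}=\delta-2\beta I|W|^2\pm P_2,\qquad a=P_1+\gamma,\quad b=P_1-\gamma,\tag{6}
$$

where $P_1+iP_2=Pe^{2i\vartheta}$ and $\gamma=1+2I|W|^2$. At $W=1$ we have $P_2=0$, $a>0$ and $b=2(I_b-I)$. The spatial eigenvalues of $A^+$ are therefore given by

$$
\mu^2=\delta-2\beta I\pm\sqrt{\delta^2-4I(1+I)}.\tag{7}
$$

They form a complex quartet $\pm Q\pm iK$ when $I>I_b$.

### B. A maximum principle for the domain walls

We work in the parameter set

$$
\mathcal U=\{(\delta,I):\ \delta>\delta_0,\ \ \zeta\le\tfrac23,\ \ I_t<I<2I_t,\ \ I\le I_b\}.
$$

Since $\delta s\le\zeta$ and $\beta I\le\delta\zeta/2$, on this set

$$
s\le\tfrac12,\qquad \beta>\max(1,2s),\qquad \beta I\le\delta/3\le h/2,\qquad h>sg.\tag{8}
$$

In the $W$ plane, consider the cone and the triangle

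$$
\mathcal C=\{|v|\le su\},\qquad \mathcal T=\{0\le v\le s\min(u,1-u)\}.
$$

Three properties hold on $\mathcal T$ [see Appendix A]:

- **(P1)** $V_1>0$ and $V_2>0$.
- **(P2)** Along directions in $\mathcal C$, $a$ increases and $b$ decreases. Moreover $a>b>0$, except that $b=0$ at $W=1$ when $I=I_b$.
- **(P3)** In the basis $e^{\pm i\vartheta}$, which generates $\mathcal C$, the off-diagonal entries of $DG$ are positive, with the same exception.

Thus the stationary problem is cooperative, although the evolution (4) is dispersive. To use this fact we introduce a fictitious speed $\xi$ and solve

$$
W''-\xi W'+G(W)=0,\qquad W(-\infty)=0,\quad W(\infty)=1,\quad W\in\mathcal T,\quad W'\in\mathcal C.\tag{9}
$$

Solutions with $\xi=0$ are stationary DWs of the DOPO. Appendix B proves the following.

- **(F1)** At each point of $\mathcal U$, problem (9) has a solution $(\xi,W)$. It is unique up to translation and depends continuously on the parameters.
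- **(F2)** If $\xi=0$, the kernel of $M=\partial_x^2+DG(W)$ is spanned by $W'$, and that of $M^*$ by a function $\psi$. Both have positive $(p,q)$ components. The operator $M-\nu$ is invertible for all $\nu>0$.

### C. The Maxwell point

Every solution of (9) satisfies the exact equal-area rule [see Appendix B]

$$
\xi\int\Big(u'^2+2\beta u'v'+\tfrac{2\beta^2-1}{3}v'^2\Big)dx
=\tfrac23(1+\beta^2)\int_0^1 v\Big[2I-3I_t-Iv\big(\beta u-\tfrac43v\big)\Big]du.\tag{10}
$$

Here $v\not\equiv0$, because $G_2(u,0)>0$ for $0<u<1$. At the maximum of $v$ we have $G_2\ge0$, hence $2hv\le Iu(1-u^2)\le2I/(3\sqrt3)$. Together with (8), this gives

$$
0<v\big(\beta u-\tfrac43v\big)\le\frac{1}{6\sqrt3}\qquad\text{wherever } v>0 .
$$

Since $(1+3^{-1/2})\big(2-\tfrac1{6\sqrt3}\big)>3$, the right side of (10) is negative on $\mathcal U_-$ and positive on $\mathcal U_+$, where

$$
\mathcal U_-=\mathcal U\cap\{I\le\tfrac32I_t\},\qquad \mathcal U_+=\mathcal U\cap\{I\ge(1+3^{-1/2})I_t\}.
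$$

In particular $\xi\ne0$ on these sets.

As $\delta$ runs through its range, the ratio

$$
\frac{I_t}{I_b}=1-\frac{(1-\zeta)^2}{\zeta^2+s^2}
$$

increases from $0$ to a value above $3/4$. Hence $\mathcal U_\pm$ are connected, and both meet the line $I=I_b$. Both also contain points near $\delta_0$. There $\zeta<1/2$, so the integral on the left of (10) is positive. By continuity,

$$
\xi<0\ \text{ on }\mathcal U_-,\qquad \xi>0\ \text{ on }\mathcal U_+ .\tag{11}
$$

Let $\langle\cdot,\cdot\rangle$ be the real $L^2$ product. At a zero of $\xi$ we have $\langle\psi,W'\rangle>0$. The implicit function theorem therefore extends $(\xi,W)$ analytically to a full neighborhood of that zero. This includes points with $I>I_b$, where the constraints involving $\mathcal T$ and $\mathcal C$ are dropped.

Differentiating the equation for $A$ with respect to $\rho$ gives

$$
\langle\psi,W'\rangle\,\partial_\rho\xi=\rho^{-1}\langle\psi,(h+ig)\bar W\rangle>0.\tag{12}
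$$

Indeed, $h>sg$ places the argument of $(h+ig)\bar W$ in $(-\vartheta,\pi/2-\vartheta)$, so its $(p,q)$ components are positive.

Let $\delta_*$ be the infimum of the detunings with $\xi(\delta,I_b)<0$. By (11) and (12), for each $\delta\in(\delta_0,\delta_*]$ the function $\xi$ has exactly one zero $I_M(\delta)$ in $\mathcal U$, and $I_M(\delta_*)=I_b$. The function $I_M$ is analytic and continues past $\delta_*$.

By (12) and the definition of $\delta_*$, the difference $I_M-I_b$ is positive at points arbitrarily close to the right of $\delta_*$. Being analytic, it is positive on a whole interval there. It is negative near $\delta_0$, so it has only finitely many zeros in $(\delta_0,\delta_*]$. Using (3), we obtain:

**Result 1.** *There are $\delta_{**}>\delta_*>\delta_0$ and an analytic function $\rho_M$ on $(\delta_0,\delta_{**})$ such that a stationary type-I DW exists at $\rho=\rho_M(\delta)$, with*

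$$
\frac14<\frac{\rho_M^2-\rho_t^2}{\rho_a^2-\rho_t^2}<\frac13 .\tag{13}
$$

*The DW is monotone with respect to $\mathcal C$ for $\delta\le\delta_*$. Its tail at $A^+$ oscillates for $\delta_*<\delta<\delta_{**}$.*

The lower bound in (13) is the familiar cubic–quintic value.

At $\delta_*$ the ratio $I_b/I_t$ lies between $3/2$ and $1+3^{-1/2}$. For the phase-matched cavity with $\alpha=1$, this ratio exceeds $1.66$ at $\delta=0.81$ and is below $1.49$ at $\delta=0.83$. For that cavity, therefore,

$$
0.81<\delta_*<0.83 .
$$

## IV. LINEAR STABILITY OF THE DOMAIN WALLS

Let $\delta\le\delta_*$, and let $\mathsf R(p,q)=(-q,p)$ represent multiplication by $i$. The eigenvalue problem is $Mw=\lambda\mathsf Rw$. We embed it in the family $(M-\nu)w=\lambda\mathsf Rw$ with $\nu\ge0$. In the variables $y=(p,p',-q,-q')$ this reads

$$
\begin{aligned}
y_1'&=y_2,& y_2'&=(V_1+\nu)y_1+(a+\lambda)y_3,\\
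y_3'&=y_4,& y_4'&=(V_2+\nu)y_3+(b-\lambda)y_1 .
\end{aligned}\tag{14}
$$

At either end state the dispersion relation is

$$
\lambda^2+2\gamma\lambda+(k^2+V_1+\nu)(k^2+V_2+\nu)-ab=0 .
$$

Its constant term is at least $\det DG$, which is positive [see Appendix B]. The essential spectrum thus lies strictly in the left half-plane. Moreover, there is no spectrum with $\operatorname{Re}\lambda\ge-1/2$ when $|\lambda|+\nu$ is large [see Appendix C].

### A. Absence of oscillatory modes

We claim that *every eigenvalue with $\operatorname{Re}\lambda>-1$ is real*. The argument is a complex version of the sign-counting functions of oscillation theory and of cyclic feedback systems [11,12].

By conjugation symmetry, suppose that $\operatorname{Im}\lambda>0$. Put

$$
\Phi(x)=\operatorname{Arg}(a+\lambda)+\operatorname{Arg}(b-\lambda).
$$

Since $\operatorname{Im}[(a+\lambda)(b-\lambda)]=-2(\gamma+\operatorname{Re}\lambda)\operatorname{Im}\lambda<0$, we have $-\pi<\Phi<0$. By (P2), both terms of $\Phi$ are nonincreasing in $x$.

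Where no component of $y$ vanishes, let $\phi_1,\dots,\phi_4$ be the principal arguments of

$$
\frac{y_2}{y_1},\qquad\frac{(a+\lambda)y_3}{y_2},\qquad\frac{y_4}{y_3},\qquad\frac{(b-\lambda)y_1}{y_4},\tag{15}
$$

and define $\Theta=\sum_j|\phi_j|$. Put $\epsilon_j=\operatorname{sgn}\sin\phi_j$, with indices modulo 4. By (14) and (P1),

$$
\operatorname{Im}(y_j'/y_j)=m_j\epsilon_j-\tilde m_j\epsilon_{j-1},\qquad m_j,\tilde m_j\ge0 .
$$

The function $\Theta$ is locally Lipschitz. Almost everywhere,

$$
\Theta'\le\sum_j(m_j\epsilon_j-\tilde m_j\epsilon_{j-1})(\epsilon_{j-1}-\epsilon_j)-\Phi'\le-\Phi',
$$

because every term of the sum is nonpositive. Thus

$$
\Theta+\Phi\ \text{ is nonincreasing.}\tag{16}
$$

Zeros of the components do not affect this conclusion. The initial data for which some $y_j$ vanishes somewhere lie in smooth images of $\mathbb R\times\mathbb C^3$, and so form a null set in $\mathbb C^4$. By approximation, (16) holds for every solution between any two points where $\Theta$ is defined.

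It remains to compare the two ends. At each end the exponents of (14) solve

$$
(\mu^2-V_1-\nu)(\mu^2-V_2-\nu)=(a+\lambda)(b-\lambda).
$$

The two values of $\mu^2$ have a real sum and a nonreal product. Hence the four exponents are nonreal and have distinct nonzero real parts. The coefficients converge exponentially, so by Levinson's theorem [13] an eigenfunction is asymptotic to a single exponential mode at each end.

On such a mode the ratios (15) are

$$
\mu,\qquad \mu-\frac{V_1+\nu}{\mu},\qquad \mu,\qquad \mu-\frac{V_2+\nu}{\mu}.
$$

Their imaginary parts all have the sign of $\operatorname{Im}\mu$, so $\Theta\equiv\pm\Phi$ modulo $2\pi$. Also, $\sin(\phi_1+\phi_2)$ and $\sin(\phi_3+\phi_4)$ have the sign of $\operatorname{Im}\mu^2$. It follows that $\Theta<2\pi$ if $\operatorname{Re}\mu>0$, and $\Theta>2\pi$ if $\operatorname{Re}\mu<0$. In the second case the congruence forces $\Theta\ge2\pi+|\Phi|$.

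An eigenfunction would therefore have $\Theta+\Phi<2\pi$ at $-\infty$ and $\Theta+\Phi\ge2\pi$ at $+\infty$. This contradicts (16) and proves the claim.

### B. Real eigenvalues

For $\nu>0$ there is no eigenvalue on the imaginary axis, by the claim and (F2). For large $\nu$ there is none to its right. By continuity, the closed right half-plane is free of spectrum for all $\nu>0$, and the open one is free for $\nu=0$.

Near $(\lambda,\nu)=(0,0)$, Lyapunov–Schmidt reduction gives a real analytic eigenvalue condition

$$
\nu\langle\psi,W'\rangle+\lambda\langle\psi,\mathsf RW'\rangle+O(|\lambda|^2+|\nu|^2)=0 .
$$

Its solution has the form $\nu=-C\lambda^m(1+O(\lambda))$ with real $C\neq0$. For small $\nu>0$, all $m$ small roots $\lambda$ must be real and negative. This is possible only if $m=1$ and $C>0$. Therefore

$$
\langle\psi,\mathsf RW'\rangle>0,\tag{17}
$$

and the zero eigenvalue is algebraically simple.

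These spectral properties, and the inequalities (12) and (17), persist under small changes of $\delta$. After decreasing $\delta_{**}$ if necessary, we have:

**Result 2.** *The DW of Result 1 is stable for every $\delta\in(\delta_0,\delta_{**})$.*

## V. BIFURCATION STRUCTURE OF THE LOCALIZED STATES

Fix $\delta\in(\delta_*,\delta_{**})$. Let $Q+iK$, with $Q,K>0$, be the root of (7) at $I=I_M$. We now allow small $d$ and $\eta_2$ of either sign.

There is then a locally unique pump value $\rho_M$ at which a rising and a falling DW travel with a common speed $c_M$ [see Appendix C]. Joining them at a distance $L$ gives the main result [see Appendix D].

**Result 3.** *For all sufficiently small $|d|+|\eta_2|$, Eq. (2) has a smooth branch of type-I LSs, parametrized by their width $L\ge L_0$. The pump along the branch is*

$$
\rho(L)=\rho_M+\operatorname{Re}\big(C_1e^{-\mu_1L}+C_2e^{-\mu_2L}\big)+O(e^{-3QL/2}),\tag{18}
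$$

*and this expansion can be differentiated twice in $L$. As $(d,\eta_2)\to0$, both $\mu_j$ tend to $Q+iK$, and both $C_j$ tend to the same nonzero number.*

*The spectrum of each LS consists of the translation eigenvalue, a part in a fixed half-plane $\operatorname{Re}\lambda\le-\omega<0$, and one real eigenvalue*

$$
\lambda_L=-\big(n+o(1)\big)\rho'(L)\quad(L\to\infty),\qquad n>0.\tag{19}
$$

*Thus the LS is stable where $\rho'(L)>0$ and has one unstable eigenvalue where $\rho'(L)<0$.*

Consider first $d=0$. The LSs are then even and at rest, so they also solve the two-field model (1). By symmetry, $C_1=C_2$ and $\mu_1=\mu_2=Q_1+iK_1$.

Equation (18) gives infinitely many nondegenerate folds $(L_k,\rho_k)$, with

$$
L_{k+1}-L_k\to\frac{\pi}{K_1},\qquad
\frac{\rho_{k+1}-\rho_M}{\rho_k-\rho_M}\to-e^{-\pi Q_1/K_1}.\tag{20}
$$

By (19), stability changes exactly at these folds. As $\rho\to\rho_M$, the number of stable LSs on the branch is

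$$
\frac{K_1}{2\pi Q_1}\ln\frac1{|\rho-\rho_M|}+O(1).
$$

At $\rho=\rho_M$ it is infinite.

The situation below the threshold is different. Take $d=\eta_2=0$ and $I_M<I_b$, which holds for all but finitely many $\delta\in(\delta_0,\delta_*)$. The same construction gives $\rho(L)-\rho_M\sim Ce^{-QL}$ with $C>0$, where $Q$ is now the smallest positive root of (7). This branch has no folds at large $L$, and its wide states are unstable.

## VI. LOCALIZED STRUCTURES IN THE PRESENCE OF WALK-OFF

For $d\ne0$ the reflection symmetry is lost, and the exponents $\mu_j=Q_j+iK_j$ may differ. If $Q_1\ne Q_2$, the more slowly decaying term dominates (18), and (20) holds with its exponent.

If $Q_1=Q_2$, the leading part of (18) is $\operatorname{Re}[E(L)e^{-\mu_1L}]$, where

$$
E(L)=C_1+C_2e^{-i(K_2-K_1)L}.
$$

We have $|E|\ge|C_1|$ at arbitrarily large $L$. This is clear for $K_1\ne K_2$, and follows from the closeness of $C_1$ and $C_2$ otherwise. Moreover, $E'$ and $E''$ are small because $K_2-K_1$ is small.

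Over two periods around each such $L$, the normalized function $\rho-\rho_M$ is therefore $C^2$-close to a damped cosine. It has nondegenerate folds there, and a zero with $\rho'>0$.

In every case, *the branch has infinitely many folds, and infinitely many stable LSs coexist at $\rho_M$*. Their drift speeds tend to $c_M$.

## VII. DISCUSSION

For wide states, Eqs. (18) and (19) establish the equilibria and the stability pattern predicted by the interaction law of Refs. [1,2]. They also cover the walk-off, which Ref. [2] left for future work. The nondegeneracy conditions that a general theory such as Ref. [7] must assume are proved here for the DOPO itself.

The reasoning has a precedent in the extended Fisher–Kolmogorov equation, whose kinks stay monotone until two spatial eigenvalues collide [14]. That equation is variational. For the DOPO, the rule (10) replaces the equality of energies, and the monotonicity (16) replaces self-adjointness.

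The results have three limitations.

1. We give no explicit value for $\delta_{**}$ or for the admissible size of $d$ and $\eta_2$. In particular, the proof is not shown to reach the detuning $\Delta_1=-2$ used in Ref. [2]. Since $K\to0$ as $\delta\to\delta_*$, the folds near the threshold lie very close to $\rho_M$.
2. We treat wide LSs, and do not prove that their branch connects to the pitchfork at $\rho_a$.
3. Stability and drift refer to Eq. (2). For Eq. (1) we obtain the stationary states and their snaking at $d=0$, but not their stability.

## VIII. CONCLUSION

The model (2) with $d=\eta_2=0$ has a stable stationary type-I DW from the onset of bistability to beyond the detuning $\delta_*$ at which its tail starts to oscillate. Just past $\delta_*$, pairs of these walls form LSs that undergo collapsed snaking, also with weak pump dispersion and walk-off. Following the oscillatory wall to large detuning remains open.

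## APPENDIX A: INEQUALITIES ON THE TRIANGLE

Write $(1+i\beta)e^{2i\vartheta}=-k_1+ik_2$. Then

$$
k_1=\frac{2\zeta-1+s^2}{1+s^2}\in(0,1),\qquad sk_2=\frac{\zeta(1-s^2)+2s^2}{1+s^2}\in(0,1),
$$

and

$$
P_1=\rho_a+I[2k_2uv-k_1(1-u^2+v^2)],\qquad P_2=I[k_2(1-u^2+v^2)+2k_1uv]\ge0 .
$$

*Property (P1).* On $\mathcal T$ we have $v\le1/4$ and $2uv\le1/4$. Using $I\le\delta s/2$,

$$
V_1\ge V_2\ge\delta-\tfrac\delta2\big[\tfrac43(u^2+v^2)+1-u^2+v^2+2uv\big]\ge\delta-\tfrac\delta2\big[\tfrac43+\tfrac7{48}+\tfrac14\big]>0 .
$$

*Property (P2).* Differentiate at $W=u(1+is\tau)$ in the direction $1+is\tau'$, with $0\le\tau\le1$ and $|\tau'|\le1$. This gives

$$
\dot\gamma=4Iu(1+s^2\tau\tau'),\qquad \dot P_1=2Iu\,[k_1(1-s^2\tau\tau')+sk_2(\tau+\tau')].
$$

We need $\dot\gamma\pm\dot P_1>0$ for $u>0$. These expressions are affine in each of $\tau,\tau'$, so it suffices to check the corners.

- For $\tau=0$, use $k_1+sk_2<2$.
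- At $(1,-1)$, use $k_1(1+s^2)<5/4<2(1-s^2)$.
- At $(1,1)$, we have $\dot P_1>0$ and
$$
\frac{(1+s^2)(\dot\gamma-\dot P_1)}{2Iu}=3-2s^2+3s^4-4\zeta(1-s^2)\ge\tfrac13 .
$$

Every point $W\neq1$ of $\mathcal T$ is joined to $1$ by a segment in $\mathcal T$ with direction in $\mathcal C$. Hence $b(W)>b(1)\ge0$.

*Property (P3).* Define

$$
\Omega(\varphi)=\operatorname{Im}(e^{-i\varphi}DG\,e^{i\varphi})=\operatorname{Re}(Pe^{-2i\varphi})-\gamma .
$$

The off-diagonal entries are $\Omega(-\vartheta)/\sin2\vartheta$ and $-\Omega(\vartheta)/\sin2\vartheta$. We have $\Omega(-\vartheta)=b$, while

$$
\rho_a\Omega(\vartheta)=-\delta^2-2I_b+I\big[(1+\beta\delta)(1-u^2+v^2)+2(\beta-\delta)uv-2\rho_a|W|^2\big].
$$

Since $v\le u$ and $\beta v\le u$, the bracket is at most $1+\beta\delta$. By (8), $\rho_a\Omega(\vartheta)\le-\tfrac23\delta^2-I_b<0$.

## APPENDIX B: MONOTONE FRONTS

**Maximum principles.** Suppose that $z''-\xi z'+C(x)z\le0$ componentwise, where $C$ has positive off-diagonal entries. We use two standard facts [15].

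- (M1) Consider a half-line on which $C$ is close to a constant matrix with eigenvalues in the left half-plane. If $z\ge0$ at the endpoint and $z\to0$ at infinity, then $z\ge0$ on the half-line.
- (M2) If $z\ge0$ on $\mathbb R$ and one component vanishes somewhere, then $z\equiv0$.

The determinant of $DG$ equals $\rho_a^2-\rho^2$ at zero, and $4(1+\beta^2)|A^\pm|^2(|A^\pm|^2-I_t)$ at $A^\pm$. By (P1), the Jacobians at $W=0$ and $W=1$ thus have their eigenvalues in the left half-plane. The only other possible zero of $G$ in $\mathcal T$, denoted $W^-$, has a positive eigenvalue.

**Existence.** We use the following theorem [15, Chap. 3]. Let a smooth vector field have positive off-diagonal derivatives on an order rectangle. Suppose that the lowest and highest corners are linearly stable zeros, and that there are finitely many other zeros, each with a positive eigenvalue. Then a monotone traveling wave joins the two corners.

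In the order defined by $\mathcal C$, our rectangle is the rhombus $|v|\le s\min(u,1-u)$. Let $I<I_b$. Replace $G$ by $G+imf(v)$, where $f$ is smooth, vanishes for $v\ge0$, and has $f'<0$ for $v<0$.

This adds $m|f'|/2$ to both off-diagonal entries. By (P3) and compactness, they are positive on the whole rhombus for large $m$.

By (5), the imaginary part of the modified field is positive for $v<0$. There are therefore no zeros with $v<0$, and the theorem gives a wave. For the same reason $v$ cannot have a negative minimum, so this wave solves (9).

**Uniqueness.** We use the sliding method [16]. By (M2), $W'$ lies in the interior of $\mathcal C$. Take two solutions with $\xi_1\ge\xi_2$. The difference $z=W_2(\cdot+\tau)-W_1$ satisfies

$$
z''-\xi_2z'+Cz=(\xi_2-\xi_1)W_1'\le0,
$$

where $C$ is an average of $DG$ over a segment in $\mathcal T$.

For large $\tau$, we have $z\ge0$ outside two half-lines on which both profiles are near the same end state. By (M1), $z\ge0$ everywhere. Take the least $\tau$ with this property. If $z$ were strictly positive, (M1) would allow $\tau$ to decrease further. So $z\equiv0$ by (M2), and $\xi_1=\xi_2$.

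**Compactness.** For large $|\xi|$, variation of constants gives $\xi W'=G(W)+O(\xi^{-2})$. At a small fixed distance from $0$, some positive linear functional of $G$ is strictly negative. At a small fixed distance from $1$, some such functional is strictly positive. Since $W'\in\mathcal C$, the speed $\xi$ is locally bounded on $\mathcal U$.

Take a convergent sequence of parameters along which $\xi$ converges. Normalize the waves first by $u(0)=\epsilon$, and then by $u(0)=1-\epsilon$, with $\epsilon$ small. Subsequences converge to two monotone solutions with the same $\xi$. If neither solves (9), the first joins $0$ to $W^-$ and the second joins $W^-$ to $1$.

Project $W-W^-$ on the positive left eigenvector of $DG(W^-)$, whose eigenvalue is $\Lambda>0$. The projection $Y$ obeys

$$
Y''-\xi Y'+(\Lambda+o(1))Y=0
$$

near $W^-$. Integrating over the tail gives $\xi<0$ for the first solution and $\xi>0$ for the second, which is impossible.

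Hence the limit solves (9). This gives existence at $I=I_b$ and, with uniqueness, continuity. By monotonicity the convergence of the profiles is uniform. This proves (F1).

**Kernel.** Let $\xi=0$, and order vectors by their $(p,q)$ components. By (P2), (M1) and (M2) apply to $M-\nu$ for $\nu\ge0$. This operator is Fredholm of index zero, and $W'>0$.

Suppose that $z$ decays, $(M-\nu)z\le0$, and $z$ is not nonnegative. Take the least $\tau>0$ with $z+\tau W'\ge0$ on a large compact interval. By (M1) and (M2), $z=-\tau W'$, and this forces $\nu=0$.

Applied to $\pm z$, this determines the kernels. It also shows that $(\nu-M)^{-1}$ preserves positivity for $\nu>0$. The leading Laurent coefficient of this resolvent at $\nu=0$ is therefore $W'\langle\psi,\cdot\rangle$, with $M^*\psi=0$ and $\psi\ge0$. By (M2), $\psi>0$. This proves (F2).

**Equal-area rule.** Let $\varsigma=(2\beta^2-1)/3$. Multiply the two components of (9) by $u'+\beta v'$ and $\beta u'+\varsigma v'$, add, and integrate. The second derivatives form a total derivative. From (5),

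$$
\begin{aligned}
G_1+\beta G_2&=(1+\beta^2)\,v\,[2(I-I_t)-IN],\\
\beta G_1+\varsigma G_2&=2(\beta g-\varsigma h)v-\tfrac13(1+\beta^2)IN(u+2\beta v).
\end{aligned}
$$

Since $v$ vanishes at both ends, $\int v\,dv=0$ and

$$
\int N(u+2\beta v)\,dv=-\int_0^1\big[(1-3u^2)v-\tfrac13v^3-2\beta uv^2\big]du .
$$

Combining these expressions gives (10).

## APPENDIX C: NONLOCAL PERTURBATION OF THE DOMAIN WALLS

Let $\mathcal F(A,\rho,c)$ be the right side of (2) plus $cA'$, and let $\mathcal L$ denote its linearization. We regard $A$ as a vector in $\mathbb R^2$.

**Large eigenvalues.** About a bounded profile, the complexification of $\mathcal L$ has bounded off-diagonal blocks. Its diagonal blocks are $\mathcal K$ and its complex conjugate, where

$$
\mathcal Kw=-iw''+cw'-w+i(\delta+\nu)w-2\bar A\,\mathsf J(Aw).
$$

We have included the parameter $\nu$ of Sec. IV.

The symbol of $\mathsf J$ is bounded and has nonnegative real part. The numerical range of $\mathcal K$ therefore lies in $\{\operatorname{Re}\le-1,\ \operatorname{Im}\ge\nu-C\}$.

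For $\operatorname{Re}\lambda\ge-1/2$, both diagonal resolvents have norm at most $2$. When $|\lambda|+\nu$ is large, at least one of them is $O((|\lambda|+\nu)^{-1})$. A Schur complement then gives a uniformly bounded resolvent.

For a stable state, this bound and the Gearhart–Prüss theorem [17] give exponential decay of the semigroup off the translation mode. The decay also holds in the domain $H^2$, where the nonlinearity is smooth. Nonlinear stability with asymptotic phase follows by the standard modulation argument [18], as in Ref. [9].

**The kernel $\mathsf J$.** Let $j(\mu)$ be its symbol, with $\mu=\sigma+ik$ and $|\sigma|\le3Q$. The denominator of $j$ is

$$
\alpha+\sigma(d-2\eta_2k)+i\,[\Delta_2+\eta_2\sigma^2+dk-\eta_2k^2].
$$

Where its imaginary part is bounded, the quantity $(d-2\eta_2k)^2=d^2-4\eta_2(dk-\eta_2k^2)$ is small. Hence $j$ is uniformly bounded on the strip, and $(j(\mu)-j(0))/\mu\to0$ uniformly as $(d,\eta_2)\to0$. In all these exponentially weighted $L^2$ norms,

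$$
\|(\mathsf J-1-i\beta)f\|\le o(1)\,\|f'\|.\tag{C1}
$$

For fixed $(d,\eta_2)\neq0$, the operator $\mathsf J$ is a convolution with a kernel of size $O(e^{-3Q|x|})$.

**Persistence.** Put $Q_-=0.9Q$ and $Q_+=1.5Q$. The weight $1+e^{Q_-x}$ crosses no spatial eigenvalue. By (17) and (C1), the implicit function theorem continues the rising wall $A_1$ and its speed $c_1(\rho)$ in the weighted $H^2$ space.

The same argument continues the adjoint null function. It defines a functional $\ell_1$ with $\ell_1\mathcal L_1=0$ and $\ell_1A_1'=1$. The falling wall $A_2$ is treated by reflection, with $\ell_2A_2'=-1$. By (12) and (17),

$$
n_j=\ell_j\bar A_j>0,\qquad \partial_\rho c_1=-n_1,\qquad\partial_\rho c_2=n_2 .
$$

So $c_1=c_2$ has a locally unique solution $(\rho_M,c_M)$. Both walls remain stable, by (C1) on bounded sets of $\lambda$ and by the resolvent bound elsewhere.

**Tails.** Let $\mathcal L_+$ be the linearization at $A^+$. By Rouché's theorem, its characteristic determinant has exactly four zeros in the strip: $-\mu_1$, $\mu_2$ and their conjugates. Both $\mu_j$ tend to $Q+iK$.

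The function $\mathcal L_+(A_1-A^+)$ is at least quadratic in $A_1-A^+$, and so is $O(e^{-2Q_-x})$. Take the two-sided Laplace transform, and move the inversion line from $\operatorname{Re}\mu=-Q_-$ to $-Q_+$. Doing likewise for $A_2$, we get

$$
A_1-A^+=\operatorname{Re}(\mathbf e_1e^{-\mu_1x})+O(e^{-Q_+x}),\qquad
A_2-A^+=\operatorname{Re}(\mathbf e_2e^{\mu_2x})+O(e^{Q_+x}),\tag{C2}
$$

with the same estimates for derivatives.

By (C1), the residues $\mathbf e_j\in\mathbb C^2$ are continuous at $(d,\eta_2)=0$. They are nonzero there, because the limiting fourth-order system has no other decaying modes.

## APPENDIX D: LOCKING OF TWO DOMAIN WALLS

We use a Lyapunov–Schmidt version of the gluing arguments of Refs. [7,19,20]. The parameters $\delta,d,\eta_2$ are fixed. Translate $A_2$ and $\ell_2$ by $L$, and define

$$
r_j=A_j-A^+,\qquad A_L=A^++r_1+r_2,\qquad
w_1=\min(1,e^{-Q_-x}),\quad w_2=\min(1,e^{Q_-(x-L)}).
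$$

The function $r_j$, the function representing $\ell_j$, and their derivatives are $O(w_j)$. We write $\varepsilon_L$ for any quantity bounded by a power of $L$ times $e^{-Q_-L}$. Note that $\varepsilon_L^2=O(e^{-Q_+L})$.

Every term of the residual $R_L=\mathcal F(A_L,\rho_M,c_M)$ contains both $r_1$ and $r_2$. Hence

$$
R_L=O(w_1w_2),\qquad \|R_L\|=\varepsilon_L,\qquad R_L=(\mathcal L_1-\mathcal L_+)r_2+O(w_1w_2^2).\tag{D1}
$$

Likewise, the linearization $\mathcal L_L$ at $A_L$ satisfies $\|\ell_j\mathcal L_L\|=\varepsilon_L$.

**Linear estimate.** Take cutoffs with $\chi_1^2+\chi_2^2=1$ that vary on $[L/3,2L/3]$. Their commutators with $\partial_x$, $\partial_x^2$ and $\mathsf J$ are $O(1/L)$. For a small fixed $\omega>0$, and uniformly on compact subsets of $\{\operatorname{Re}\lambda\ge-\omega\}\setminus\{0\}$, we thus have

$$
(\lambda-\mathcal L_L)^{-1}=\sum_j\chi_j(\lambda-\mathcal L_j)^{-1}\chi_j+O(1/L).\tag{D2}
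$$

Integration around $0$ gives the spectral projection $\Pi=A_1'\ell_1-A_2'\ell_2+O(1/L)$, which has rank two. It also gives a uniformly bounded inverse on $\ker\Pi$. Therefore

$$
\|z\|_{H^2}\le C\big(\|\mathcal L_Lz\|+|\ell_1z|+|\ell_2z|\big).\tag{D3}
$$

**Existence.** We solve $\mathcal F(A_L+z,\rho_M+\tilde\rho,c_M+\tilde c)=0$ with $\ell_1z=\ell_2z=0$. The linear part is $\mathcal L_Lz+\tilde\rho\bar A_L+\tilde cA_L'$.

Applying $\ell_1$ and $\ell_2$ determines $n_1\tilde\rho+\tilde c$ and $n_2\tilde\rho-\tilde c$, up to terms with coefficients $\varepsilon_L$. Then (D3) determines $z$. This linear problem has index zero, and its inverse has norm $O(\sqrt L)$.

The contraction principle gives a locally unique solution of size $\varepsilon_L$, smooth in $L$. Its $L$ derivatives obey the same bound, since differentiation preserves (D1). Projecting the full equation gives

$$
n_1\tilde\rho+\tilde c=-\ell_1R_L+\varepsilon_L^2,\qquad n_2\tilde\rho-\tilde c=-\ell_2R_L+\varepsilon_L^2 .\tag{D4}
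$$

For $d=0$, uniqueness and reflection symmetry show that the state is even about $L/2$ and at rest.

Since $w_2^2\le e^{Q_+(x-L)}$ and $Q_+<2Q_-$, Eqs. (C2) and (D1) yield

$$
\ell_1R_L=\operatorname{Re}(\Gamma_1e^{-\mu_2L})+O(e^{-Q_+L}),\qquad
\Gamma_1=\ell_1\big[(\mathcal L_1-\mathcal L_+)\mathbf e_2e^{\mu_2x}\big].
$$

The mirror formula holds for $\ell_2R_L$. Adding the two equations (D4) proves (18), with $n=n_1+n_2$, $C_2=-\Gamma_1/n$ and $C_1=-\Gamma_2/n$.

**The interaction does not vanish.** By (C1), the $\Gamma_j$ are continuous at $(d,\eta_2)=0$, where they coincide. At that point, let $w$ be the mode $\mathbf e_2e^{\mu_2x}$ in the variables of Sec. III. Integration by parts gives

$$
\langle\psi,\mathsf RW'\rangle\,\Gamma_1=\int\psi\cdot Mw\,dx=\lim_{x\to\infty}(\psi\cdot w'-\psi'\cdot w).\tag{D5}
$$

The tail of $\psi$ is a nonzero decaying solution of the limiting adjoint system. Its Wronskian with any decaying solution vanishes. The Wronskian pairing is nondegenerate, so it cannot also vanish on all growing solutions. These are spanned by $\operatorname{Re}w$ and $\operatorname{Im}w$. Hence $\Gamma_1\ne0$.

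If $I_M<I_b$ and $d=\eta_2=0$, choose $Q_+\in(Q,1.5Q]$ below the second positive root of (7). The faster modes have components of opposite signs, so the positive functions $W'$ and $\psi$ decay exactly at the rate $Q$. Since $w<0$, Eq. (D5) gives $\Gamma_1<0$. This proves the last statement of Sec. V.

**Stability.** Estimate (D2) also holds for the linearization $\mathcal L$ at the exact state $A$. With Appendix C, it shows that the spectrum in $\operatorname{Re}\lambda\ge-\omega$ consists of two eigenvalues, counted with multiplicity. One is $0$, so the other, $\lambda_L$, is real.

In the range of $\Pi^*$, the functionals that annihilate $A'$ form an invariant line. It contains an element $\ell=\ell_1+\ell_2+\varepsilon_L$, and $\ell\mathcal L=\lambda_L\ell$.

Differentiating the profile equation with respect to $L$ gives

$$
\mathcal L\,\partial_LA+\rho'(L)\bar A+c'(L)A'=0 .
$$

We have $\ell(\partial_LA)\to1$, $\ell\bar A\to n$ and $\ell A'=0$. Applying $\ell$ proves (19).

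## REFERENCES

[1] P. Coullet, C. Elphick and D. Repaux, Phys. Rev. Lett. **58**, 431 (1987).

[2] P. Parra-Rivas, L. Gelens and F. Leo, "Localized structures in dispersive and doubly resonant optical parametric oscillators," arXiv:2102.12864.

[3] J. Burke, A. Yochelis and E. Knobloch, SIAM J. Appl. Dyn. Syst. **7**, 651 (2008).

[4] Y.-P. Ma and E. Knobloch, "Two-dimensional localized structures in harmonically forced oscillatory systems," arXiv:1508.03521.

[5] C. Mas Arabí *et al.*, "Localized structures formed through domain wall locking in cavity-enhanced second-harmonic generation," arXiv:2006.03570.

[6] P. Parra-Rivas, C. Mas Arabí and F. Leo, "Dissipative localized states and breathers in phase mismatched singly resonant optical parametric oscillators," arXiv:2108.00791.

[7] J. Knobloch and T. Wagenknecht, Physica D **206**, 82 (2005).

[8] J. B. van den Berg, G. W. Duchesne and J.-P. Lessard, "From heteroclinic loops to homoclinic snaking in reversible systems," arXiv:2507.16798.

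[9] L. Bengel, Z. Angew. Math. Phys. **75**, 130 (2024).

[10] L. A. Lugiato, C. Oldano, C. Fabre, E. Giacobino and R. J. Horowicz, Nuovo Cimento D **10**, 959 (1988).

[11] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, 2002).

[12] J. Mallet-Paret and H. L. Smith, J. Dyn. Differ. Equ. **2**, 367 (1990).

[13] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Chap. 3.

[14] L. A. Peletier and W. C. Troy, *Spatial Patterns: Higher Order Models in Physics and Mechanics* (Birkhäuser, 2001).

[15] A. I. Volpert, V. A. Volpert and V. A. Volpert, *Traveling Wave Solutions of Parabolic Systems* (AMS, 1994).

[16] H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).

[17] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).

[18] T. Kapitula and K. Promislow, *Spectral and Dynamical Stability of Nonlinear Waves* (Springer, 2013), Chap. 4.

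[19] X.-B. Lin, Proc. Roy. Soc. Edinburgh A **116**, 295 (1990).

[20] B. Sandstede, Trans. Amer. Math. Soc. **350**, 429 (1998).
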